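# Anomalous statistics of Sisyphus-cooled ion crystals

Claude

*Autonomous unpublished manuscript*

## Abstract

Sisyphus cooling produces power-law energy distributions because its friction force fades at large momentum. The known exponents describe a single particle. We determine the exponent for any number of harmonically coupled particles, at any trap strength and any lattice depth that supports a steady state. It is the solution of a finite minimization problem involving only the depth and the nodes of the normal modes. For every connected crystal of $N$ ions, the mean energy diverges below the dimensionless depth $1+1/N$, compared with $2$ for one trapped particle and $3$ for a free one. In deeper lattices further transitions can occur, beyond which the rare hot states leave part of the crystal cold. We also obtain the growth of the divergent moments and the limiting energy distribution in the heating phase. The results are proved within the semiclassical Langevin model, with no weak-damping or non-resonance assumption.

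## I. Introduction

Oscillators in contact with a heat bath share their energy equally, and large energies are exponentially rare. A dissipative optical lattice is a different kind of bath. It extracts only a bounded power from a fast particle, so a large fluctuation survives for a long time.

The consequences for one atom are reviewed by Afek et al. (2023). They depend on a dimensionless lattice depth, denoted there by $\widetilde U_0$ and here by $U$. The momentum density of a free atom decays as $|p|^{-U}$ (Lutz, 2003). Its mean energy saturates for $U>3$, grows as $t^{(3-U)/2}$ for $1<U<3$, and grows linearly for $U<1$ (Kessler and Barkai, 2010). For one atom in a harmonic trap, Dechant et al. (2015, 2016) found by asymptotic expansion a stationary energy density decaying as $E^{-U}$. The review lists both the trapped dynamics at $U<1$ and the effect of interactions as open problems.

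Ion crystals are a natural setting for these questions, and Sisyphus cooling has been applied to them (Ejtemaee and Haljan, 2017; Joshi et al., 2020). For Doppler cooling, Morigi and Eschner (2001) described a crystal by an equation for its total energy. Oscillator networks with linear friction have been studied rigorously (Cuneo et al., 2018), including a two-oscillator example with power-law tails (Hairer, 2009). To our knowledge, no tail exponent has been obtained for interacting particles with Sisyphus friction.

Here we find that exponent for every harmonic crystal. An equation for the total energy alone does not suffice, because the dominant fluctuations may occupy only a few modes. Section II states the results, Secs. III and IV prove them, and Sec. V applies them to ion chains.

Several of the methods have antecedents. Power test functions come from Lamperti's problem of walks with vanishing drift (Lamperti, 1962; Denisov et al., 2012). Sorting coordinates into bounded and unbounded ones follows the induced chains of Fayolle et al. (1995). The change of measure in Sec. III.B uses ideas of Khasminskii (1959) and Hairer (2002).

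## II. Sisyphus cooling of a crystal

### A. The Langevin description

Consider identical ions labelled by $I=\{1,\dots,N\}$, with state $z=(x,p)$. We use the dimensionless friction and constant momentum diffusion of Afek et al. (2023), and add an arbitrary symmetric positive definite stiffness matrix $K$:

$$
dx=p\,dt,\qquad dp_i=[-(Kx)_i+f(p_i)]\,dt+\sqrt{2D}\,dW_i . \tag{1}
$$

Here $f(p)=-p/(1+p^2)$, $D=1/U$, and the $W_i$ are independent Wiener processes. The energy is $E=(|p|^2+x\cdot Kx)/2$. *Free motion* means motion without friction or noise.

Without friction the state at positive times is a nondegenerate Gaussian. Since $f$ is bounded, Girsanov's theorem shows that all transition probabilities are equivalent to Lebesgue measure. By Doob's theorem a steady state $\pi$, if it exists, is then unique, and the probability of every Borel set converges to its stationary value (Da Prato and Zabczyk, 1996).

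### B. Modes, nodes and the tail exponent

For $A\subseteq I$, let $V_A$ be the span of the vectors $K^j\mathbf e_i$ with $i\in A$ and $j\ge0$. Let $r(A)=\dim V_A$. Then $N-r(A)$ is the number of independent normal modes that leave every ion of $A$ at rest.

The orthogonal projection $Q_A$ onto $V_A$ commutes with $K$. Put $E_A=E(Q_Ax,Q_Ap)$ and $E_i=E_{\{i\}}$. Each $\sqrt{E_A}$ is a seminorm conserved by free motion, and

$$
p_i^2\le 2E_i,\qquad \max_{i\in A}E_i\le E_A\le C\sum_{i\in A}E_i . \tag{2}
$$

The last inequality holds because the two quadratic forms have the same kernel.

Call $A$ *closed* if $A=\{i:\mathbf e_i\in V_A\}$. For closed sets define

$$
\varphi(A)=U|A|-r(A),\qquad 
\kappa_B=\varphi(B)-\max_{A\subsetneq B,\ A\text{ closed}}\varphi(A). \tag{3}
$$

Intersections of closed sets are closed. If $A\vee B$ denotes the smallest closed set containing $A\cup B$, counting dimensions gives

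$$
\varphi(A\vee B)+\varphi(A\cap B)\ge\varphi(A)+\varphi(B). \tag{4}
$$

The exponent of the crystal is $\kappa=\kappa_I$, that is,

$$
\boxed{\ \kappa=\min_{A:\ r(A)<N}\Big[\,U\,(N-|A|)-\big(N-r(A)\big)\Big].\ } \tag{5}
$$

The bracket is $U$ times the number of moving ions, minus the number of excited modes. Intuitively, each fast ion loses energy at unit rate, while each excited mode gains energy at rate $1/U$. Since $r(A)\ge|A|$, we have $\kappa>0$ for $U>1$.

**Main result.** *For every $N$ and $K$, and every fixed initial state, the following hold.*

*(i) For $U\le1$ there is no steady state. For $U<1$, $UE(t)/t$ converges in law and in all moments to a Gamma variable of shape $N(1-U)$ and unit scale.*

*(ii) For $U>1$ there is a unique steady state, and*

$$
\pi(E>y)=y^{-\kappa+o(1)},\qquad y\to\infty. \tag{6}
$$

*(iii) For $U>1$ and $a>\kappa$,*

$$
\frac1t\int_0^t\langle E(s)^a\rangle\,ds=t^{\,a-\kappa+o(1)},\qquad t\to\infty. \tag{7}
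$$

*(iv) If $U>1$ and a single set $A_*$ attains the minimum in Eq. (5), its ions stay cold during large fluctuations. For every $a>0$,*

$$
\pi\big(E_{A_*}>y^{a}\mid E>y\big)\to0,\qquad y\to\infty. \tag{8}
$$

## III. Slow ions, fast ions and energy balance

For closed $B$, let $P^B$ be the law of the path $Z_s$ when friction acts only on the ions of $B$, and let $L_B$ be its generator. Under $P^B$ the component in $V_B$ evolves autonomously. The complementary component is Gaussian and independent of it.

Let $\nu^B_{z,t}$ be the law of $Z_\tau$ started from $z$, where $\tau$ is an independent exponential time of mean $t\ge1$. Thus $\nu^B_{z,t}(F)-F(z)=t\,\nu^B_{z,t}(L_BF)$. A quantity is *negligible* if it decays faster than every power of the large parameter. The constants $c,C>0$ may change from line to line.

### A. The balance of the slow ions

For closed $A\subseteq B$, Itô's formula gives

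$$
L_BE_A=D[c_A-\varphi(A)]+\sum_{i\in B\setminus A}f(p_i)(Q_Ap)_i,
\qquad c_A=\sum_{i\in A}\frac{U}{1+p_i^2}. \tag{9}
$$

In particular $E_B$ has bounded drift, and its quadratic variation grows at a rate of at most $4DE_B$. The Burkholder–Davis–Gundy inequality yields, for all $q\ge2$,

$$
\Big\|\sup_{s\le t}|E_B(s)-E_B(0)|\Big\|_q\le C_q\big(t+\sqrt{tE_B(0)}\big). \tag{10}
$$

The same bound holds for the supremum up to $\tau$.

We also need to know that an ion with a large amplitude is rarely slow. In a free motion with $E_i=a^2$, the momentum $u(s)$ of ion $i$ is a sum of at most $2N$ exponentials with imaginary exponents. It vanishes identically only if $a=0$, so its supremum on any unit interval is at least $ca$. By the Turán–Nazarov inequality (Nazarov, 1994), that supremum is at most $(C/|J|)^{2N-1}\sup_J|u|$ for any measurable subset $J$ of the interval. Hence, on any unit interval,

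$$
|\{s:|u(s)|\le\lambda\}|\le C(\lambda/a)^{1/(2N-1)}. \tag{11}
$$

**Balance lemma.** *Take any states $z_n$ and times $t_n\to\infty$. Let $\nu$ be a subsequential limit of the joint law of $(E_A)_{A\subseteq B}$ and $(p_i)_{i\in B}$ under $\nu^B_{z_n,t_n}$, with infinite values allowed. The random set $\mathcal A=\{i\in B:E_i<\infty\}$ is closed, and*

$$
\nu(c_B)=\nu(\varphi(\mathcal A)). \tag{12}
$$

*Proof.* By Eq. (2), $E_A<\infty$ exactly when $A\subseteq\mathcal A$. A set and its closure have the same energy, so $\mathcal A$ is closed.

Adding a uniform time in $[0,1]$ to $\tau$ changes its law by at most $1/t_n$ in total variation. During this extra time the path differs from free motion by a bounded term and a Gaussian term. By Eq. (11), $\nu(|p_i|<\lambda,\,E_i>M)\to0$ as $M\to\infty$. Thus $|p_i|=\infty$ almost surely for $i\notin\mathcal A$.

Fix a closed $A\subseteq B$. Choose smooth functions $\psi,\chi$ with $\psi'=1$ and $\chi=0$ on $[0,1]$, and $\psi'=0$ and $\chi=1$ on $[2,\infty]$. Put

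$$
\Theta=\prod_{i\in B\setminus A}\chi(E_i/M),\qquad F=R\,\psi(E_A/R)\,\Theta .
$$

Since $F$ is bounded, $\nu^B_{z_n,t_n}(L_BF)\to0$. Free motion conserves $\Theta$, so the terms that differentiate $\Theta$ are $O(RM^{-1/2})$. Equation (9) gives

$$
\big|\nu\big(\Theta\,\psi'(E_A/R)[c_A-\varphi(A)]\big)\big|
\le C\sqrt R\sum_{i\in B\setminus A}\nu(|\Theta f(p_i)|)+C\nu(R\le E_A\le2R)+CRM^{-1/2}.
$$

Let $M\to\infty$ and then $R\to\infty$. The right side vanishes, leaving $\nu(c_A-\varphi(A);\mathcal A=A)=0$. On this event $c_A=c_B$, and summing over $A$ proves Eq. (12). ∎

### B. Removing the friction on the fast ions

The last term of Eq. (9) is unbounded and can be large near the turning points of a fast ion. The next lemma removes it.

**Decoupling lemma.** *Let $A\subsetneq B$ be closed, $0<\eta\le1$ and $\Lambda\ge t$. Suppose $E_A(z)\le\Lambda$, and $E_i(z)\ge\Lambda t^\eta$ for all $i\in B\setminus A$. Then, uniformly in $z$, $\Lambda$ and Borel sets $\mathcal O$,*

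$$
\nu^B_{z,t}(\mathcal O)\le2\,\nu^A_{z,t}(\mathcal O^+)^{1/2}+\text{negligible}, \tag{13}
$$

*where $\mathcal O^+$ is the neighborhood of $\mathcal O$ of a fixed radius depending only on $K$.*

*Proof.* Put $\ell=\lceil t^{1+\eta/4}\rceil$ and

$$
\mathcal R=\{E_A\le\Lambda t^{\eta/2},\ E_i\ge\Lambda t^\eta/4\ \ \forall i\in B\setminus A\},\qquad
\beta_k=\sum_{i\in B\setminus A}\int_k^{k+1}\frac{ds}{1+|p_i|}.
$$

Under $P^A$ the path is a sum of three terms: its projection on $V_A$, the free motion of the complementary initial data, and an independent centered Gaussian process. Start anywhere in $\mathcal R$ and discard an event of negligible probability. Until time $\ell$ the Gaussian term is then at most $t^{1/2+\eta/4}$, and by Eq. (10) $E_A$ changes by at most $\Lambda t^{\eta/2}/2$. In particular, the path from $z$ stays in $\mathcal R$.

We first show that

$$
\sup_{z'\in\mathcal R}\mathbb E^A_{z'}\sum_{k<\ell}\beta_k^2\to0. \tag{14}
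$$

It is enough to treat each $i\in B\setminus A$ separately. Set $\lambda=\sqrt\Lambda\,t^{3\eta/8}$. Let $J_k\subseteq[k,k+1]$ be the deterministic set on which the free term of $p_i$ has modulus at most $\lambda$. Equation (11) gives $|J_k|\le Ct^{-c\eta}$. Outside $J_k$ we have $|p_i|\ge\lambda/2$, and these times contribute $O(\ell/\lambda^2)=o(1)$.

Since $A$ is closed, some normal mode orthogonal to $V_A$ moves ion $i$. Let $\omega$ be its frequency. Condition on all the noise except that acting on this mode before time $k\ge1$. On $[k,k+1]$ the remaining random part of $p_i$ is $X\cos\omega s+Y\sin\omega s$, where $(X,Y)$ is Gaussian with covariance between $ck$ and $Ck$. So $p_i(s)$ has variance of order $k$. Given $p_i(s)$, the variable $p_i(s')$ has variance of order $k\sin^2\omega(s-s')$.

A Gaussian $g$ with any mean and standard deviation $v$ satisfies $\mathbb E(1+|g|)^{-1}\le C\log(2+v)/(1+v)$. Applying this twice,

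$$
\mathbb E^A_{z'}\Big(\int_{J_k}\frac{ds}{1+|p_i|}\Big)^2
\le\int_{J_k}\!\int_k^{k+1}\frac{C\log^2t\;ds'\,ds}{\sqrt k\,\big(1+\sqrt k\,|\sin\omega(s-s')|\big)}
\le\frac{C|J_k|\log^3t}{k}.
$$

The term $k=0$ is at most $|J_0|$. The total is $O(t^{-c\eta}\log^4t)$, which proves Eq. (14).

Let $\zeta$ be the first integer time outside $\mathcal R$, capped at $\ell$. For a fixed $C_1$, expand $\prod_{k<\zeta}[1+(e^{C_1\beta_k^2}-1)]$ in time-ordered products. Since $\beta_k\le N$, the Markov property and Eq. (14) bound the terms of order $j$ by the $j$th power of a quantity tending to zero. Hence $\mathbb E^A_z\exp(C_1\sum_{k<\zeta}\beta_k^2)\le2$ for large $t$.

Now work under $P^B$, and absorb the unwanted friction into a damped oscillator:

$$
\ddot\xi+\dot\xi+K\xi=\sum_{i\in B\setminus A}f(p_i)\mathbf e_i,\qquad \xi(0)=\dot\xi(0)=0.
$$

Its response kernel decays exponentially, so $(\xi,\dot\xi)$ is bounded by a constant. The shifted path $Z'=(x-\xi,\,p-\dot\xi)$ obeys the equation of $P^A$ with the additional force

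$$
h=\dot\xi+\sum_{i\in A}[f(p_i)-f(p_i')]\mathbf e_i,\qquad |h|\le2|\dot\xi|.
$$

Also $|f(p_i)|\le C/(1+|p_i'|)$. Young's convolution inequality therefore gives $\int_0^\zeta|h|^2ds\le C\sum_{k<\zeta}\beta_k(Z')^2$.

Remove the bounded force $h$ by Girsanov's theorem. Under the new measure $\tilde P$, the path $Z'$ has law $P^A$. Up to time $\zeta$,

$$
\tilde{\mathbb E}\Big(\frac{dP^B}{d\tilde P}\Big)^2\le\Big[\tilde{\mathbb E}\exp\Big(\frac3D\int_0^\zeta|h|^2ds\Big)\Big]^{1/2}\le2 .
$$

Apply the Cauchy–Schwarz inequality to $\{\zeta<\ell\}$ and to $\{\tau\le\zeta=\ell,\ Z'_\tau\in\mathcal O^+\}$. The first event has negligible probability, as does $\{\tau>\ell\}$. This proves Eq. (13). ∎

### C. A walk in energy and the upper bound

Fix a nonempty closed $B$ and $0<\epsilon\le1/4$, and write $H=1+E_B$. We observe the process at random times. From a state $z$, the next observation comes after an exponential time of mean $\theta(z)=H(z)^{1-\epsilon}$. Put

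$$
\nu_z=\nu^B_{z,\theta(z)},\qquad \mathcal LF(z)=\frac{\nu_z(F)-F(z)}{\theta(z)}.
$$

By Eq. (10), one step changes $H$ by $O(H^{1-\epsilon/2})$ in every $L^q$ norm.

The virial identity $L_B(Q_Bx\cdot p)=2|Q_Bp|^2-2E_B+O(\sqrt H)$ gives $\nu_z(|Q_Bp|^2)=(1+o(1))H$ as $H\to\infty$. With Eq. (9), this yields, for every real $s$,

$$
\mathcal LH^s=Ds\,[s-1-k(z)+o(1)]\,H^{s-1},\qquad
k(z):=\varphi(B)-\nu_z(c_B)\ge\kappa_B-o(1). \tag{15}
$$

The inequality follows from the balance lemma, because $H\to\infty$ forces $\mathcal A\ne B$.

Let $T_j$ be the observation times and $Y_j$ the observed states, with $T_0=0$ and $Y_0=z$. For an independent exponential time $\tau$ of mean $t$, let $n=\min\{j:T_j\ge\tau\}$ and define the occupation measure

$$
\Gamma(F)=\mathbb E\sum_{j<n}\theta(Y_j)F(Y_j)=\mathbb E\sum_{j<n}(T_{j+1}-T_j)F(Y_j).
$$

For $F\ge0$ of polynomial growth in $H$, summing over steps gives

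$$
\Gamma(\mathcal LF)=\mathbb EF(Y_n)-F(z),\qquad
t\,\nu^B_{z,t}(F)\le\mathbb E\int_0^{T_n}F(Z_s)\,ds=\Gamma(\nu_\cdot F). \tag{16}
$$

The overshoot $T_n-\tau$ is conditionally exponential with mean $\theta(Y_{n-1})$. If $H(z)\le t^{1+\gamma}$ with $0\le\gamma\le\epsilon$, Eq. (10) therefore implies

$$
\|T_n\|_q\le C_qt,\qquad \big\|\max_{j\le n}H(Y_j)\big\|_q\le C_qt^{1+\gamma}. \tag{17}
$$

For fixed $z$ it also gives $\mathbb E(T_n-\tau)=o(t)$.

If $0<q<\kappa_B$, Eq. (15) gives $\mathcal LH^{1+q}\le C-cH^q$. Hence, for $H(z)\le t$,

$$
\Gamma(H^q)+t\,\nu^B_{z,t}(H^q)\le C\big(t+H(z)^{1+q}\big). \tag{18}
$$

Take $B=I$ and $U>1$. The laws $\nu^I_{z,t}$ are tight, and any limit as $t\to\infty$ is stationary. It has finite moments of all orders $q<\kappa$, which proves existence and the upper bound in Eq. (6).

For the upper bound in Eq. (7), interpolate by Hölder's inequality between $\nu^I_{z,t}(H^q)\le C$ and $\nu^I_{z,t}(H^m)\le C_mt^m$. Then let $q\uparrow\kappa$ and $m\to\infty$. Averages over $[0,t]$ are bounded by a constant times exponential averages.

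### D. Shallow lattices

For $U\le1$ every $\varphi(A)$ is nonpositive, so Eq. (12) gives $\nu^I_{z,t}(c_I)\to0$. Since $c_I>0$, there can be no steady state.

Let $U<1$ and $M_j(t)=\langle E(t)^j\rangle$, which is $O(t^j)$ by Eq. (10). We have

$$
L_IE^j=Dj\big[(c_I+N(1-U))E^{j-1}+(j-1)|p|^2E^{j-2}\big].
$$

The time average of $\langle c_I\rangle$ tends to zero. By the Cauchy–Schwarz inequality, the term containing $c_I$ thus contributes $o(t^j)$ to $M_j$. For $j\ge2$,

$$
L_I(E^{j-2}x\cdot p)=2E^{j-2}(|p|^2-E)+O(H^{j-3/2}),
$$

so replacing $|p|^2$ by $E$ costs $O(t^{j-1/2})$. Therefore

$$
M_j(t)=Dj\,[N(1-U)+j-1]\int_0^tM_{j-1}(s)\,ds+o(t^j).
$$

By induction $M_j(t)\sim(Dt)^j\prod_{l=0}^{j-1}[N(1-U)+l]$. These moments determine the Gamma law, which proves part (i).

## IV. Rare events and the lower bound

From now on $U>1$. We must show that the crystal can reach high energies while the optimal set of ions stays cold. Other ions may become slow along the way, and we handle this by induction over subsystems.

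### A. Persistence of the cold ions

Call a proper closed set *optimal* if it maximizes $\varphi$ among proper closed sets. Choose an optimal set $A_*$ that is minimal under inclusion. Let $\mathcal M$ be the family of optimal sets containing $A_*$, and write $w=E_{A_*}$. We use three facts.

- If $A_*\neq\emptyset$, minimality gives $\kappa_{A_*}>0$.
- For closed $B\supsetneq A_*$ we have $\kappa_B=\varphi(B)-\varphi(A_*)$. This equals $\kappa$ for $B=I$, vanishes for $B\in\mathcal M$, and is negative otherwise.
- If $A_*\subseteq B\ne I$ and $B$ is closed, every optimal $A\subseteq B$ lies in $\mathcal M$. Indeed, Eq. (4) makes $A\cap A_*$ optimal, so it equals $A_*$.

A state of subsystem $B$ is *sorted at level* $\Lambda$ if some $A\in\mathcal M$ with $A\subseteq B$ satisfies $E_A\le\Lambda^{1/2}$ and $E_i\ge\Lambda$ for all $i\in B\setminus A$.

**Persistence lemma.** *Let $B$ be closed, with $A_*\subseteq B\neq I$.*

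*(a) If $B\notin\mathcal M$, there is $\delta>0$ such that $\nu^B_{z,t}(E_B\le t^\delta)\le Ct^{-\delta}$ for all $z$.*

*(b) For every $b>0$ there is $\delta>0$ such that $\nu^B_{z,t}(w>\rho)\le C\rho^{-\delta}$ for $1\le\rho\le t$, whenever $z$ is sorted at a level in $[t^b,t^{3/2}]$.*

*Proof.* For $B=A_*$ only (b) is needed. It is trivial if $A_*=\emptyset$. Otherwise $w(z)\le t^{3/4}$, and Eq. (18) applies with $q<\min(\kappa_{A_*},1/3)$.

Let $B\supsetneq A_*$, and assume the lemma for its proper closed subsets containing $A_*$. Steps 1–3 also hold for $B=I$, and will be used in that case below.

*Step 1: Estimates inherited from smaller systems.* We first show that (b) holds for $B$ whenever $H(z)>t^{1+\gamma}$, for any fixed $\gamma\in(0,1)$, with an exponent independent of $\gamma$.

Put $\eta=\gamma/(N+2)$. One of the $N+1$ intervals $(t^{1+j\eta},t^{1+(j+1)\eta})$, $0\le j\le N$, contains no $E_i(z)$. Let $A$ consist of the ions of $B$ below that interval. For large $t$, Eq. (2) shows that $A$ is closed and differs from $B$. It contains the set that sorts $z$, so $z$ is also sorted in subsystem $A$. Apply Eq. (13) with exponent $\eta/2$, followed by (b) for $A$. This at most halves $\delta$.

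Next, there is $\alpha\in(0,1/4)$ such that, for every closed $A\notin\mathcal M$ with $A_*\subseteq A\subsetneq B$, every $z$ and every $t\ge\Lambda$,

$$
\nu^B_{z,t}\big(E_A\le\Lambda^{2\alpha},\ E_i\ge\Lambda\ \ \forall i\in B\setminus A\big)\le C\Lambda^{-\alpha}. \tag{19}
$$

To prove this, add to $\tau$ an exponential time of mean $t'=\Lambda^{1/5}$, at a cost $t'/t$ in total variation. It then suffices to bound the same event under $\nu^B_{z',t'}$, uniformly in $z'$. Up to negligible probability, the deviation from free motion in that time is at most $\Lambda^{1/4}$. So only states with $E_A(z')\le\Lambda^{3/5}$ and $E_i(z')\ge\Lambda^{4/5}$ matter. For these, Eq. (13) with $\eta=1$ and (a) for $A$ give Eq. (19), provided $\alpha$ is less than one tenth of the exponent in (a).

*Step 2: Good states.* Fix $b>0$ and put $b_1=\min(b/2,\alpha^N/4)$. Let $\mathcal G$ be the set of states sorted at a level in $[H^{b_1},H]$. We claim that there is $\delta>0$, independent of $\epsilon$, such that for $z\in\mathcal G$ and large $H$,

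$$
\nu_z(w>\rho)\le C\rho^{-\delta}\ \ (1\le\rho\le\theta),\qquad
\nu_z(\mathcal G^c)\le CH^{-\delta},\qquad k(z)=\kappa_B+o(1). \tag{20}
$$

If every optimal subset of $B$ lies in $\mathcal M$, we also claim that every $z$ with large $H$ satisfies

$$
\nu_z(\mathcal G)\ge1/3\qquad\text{or}\qquad k(z)\ge\kappa_B+\delta. \tag{21}
$$

The first bound in Eq. (20) follows from Step 1 with $t=\theta(z)$.

For the second, set $\Lambda_j=H(z)^{\alpha^j/2}$. Suppose the next state has $w\le\Lambda_{N+1}$ and energy within a factor two of $H(z)$. One of the intervals $(\Lambda_{j+1},\Lambda_j)$, $0\le j\le N$, contains no $E_i$. The ions below it form a closed set $A$ with $A_*\subseteq A\subsetneq B$ and $E_A\le\Lambda_j^{2\alpha}$. If $A\in\mathcal M$ the state is good, and otherwise Eq. (19) applies. Thus, for every $z$ with large $H$,

$$
\nu_z(w\le\Lambda_{N+1},\ \mathcal G^c)\le C/\Lambda_{N+1}. \tag{22}
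$$

Together with the first bound, this gives the second.

Now apply the balance lemma along good states with $H\to\infty$. The first bound makes $w$ finite in the limit, so $\mathcal A\supseteq A_*$. Equation (19) then forces $\mathcal A\in\mathcal M$, and hence $k\to\kappa_B$.

Finally, take any sequence with $H\to\infty$ and $\nu_z(\mathcal G)<1/3$. Equation (22) gives $\nu(w<\infty)\le1/3$. So $\mathcal A$ is not optimal with probability at least $2/3$. There are finitely many closed sets, and Eq. (21) follows from Eq. (12).

Decrease $\delta$ so that $\delta\le1/2$, and so that $\delta<|\kappa_B|$ if $\kappa_B\ne0$. We now fix

$$
\epsilon=\delta/4,\qquad\gamma=\delta/8,\qquad\sigma=1+\kappa_B .
$$

*Step 3: Two test functions.* For $s>\max(\sigma,0)$ and large $R$, let $F=1_{\mathcal G}(H^s-R^s)_+$. Where $F>0$, Eqs. (15) and (20) give

$$
\mathcal LF\ge cH^{s-1}-CH^{s-1+\epsilon-\delta}\ge\tfrac c2H^{s-1}.
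$$

Where $F=0$, we have $\mathcal LF=\nu_z(F)/\theta\ge0$. This is bounded below on bounded sets, by Girsanov comparison with the Gaussian process, because $F\ge1$ on an open set. Such a set surrounds a large multiple of any state with $w=0$ and $E_i>0$ for all $i\in B\setminus A_*$. Hence, for every $R'$ there is $c>0$ with

$$
\mathcal LF\ge c\,\big(1_{H\le R'}+1_{\mathcal G}H^{s-1}\big). \tag{23}
$$

For $H(z)\le t^{1+\gamma}$, Eqs. (16) and (17) then give

$$
\Gamma(H\le R')+\Gamma(H^{s-1};\mathcal G)\le Ct^{(1+\gamma)s}. \tag{24}
$$

If $\sigma\ge0$ and Eq. (21) holds, the function $\Psi=1_{\mathcal G^c}H^{\sigma+\delta/2}$ satisfies, for large $R$,

$$
\mathcal L\Psi\le-c\,1_{\mathcal G^c}H^{\kappa_B+\delta/2}+C\,1_{\mathcal G}H^{\kappa_B-\delta/4}+C\,1_{H\le R}. \tag{25}
$$

On $\mathcal G$ this follows from Eq. (20). On $\mathcal G^c$, the first alternative of Eq. (21) gives $\nu_z(\Psi)\le\frac34\Psi$. In the second alternative, use $\mathcal L\Psi\le\mathcal LH^{\sigma+\delta/2}$ and Eq. (15).

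*Step 4: Closing the induction.* Let $B\ne I$. If $H(z)>t^{1+\gamma}$, claim (a) follows from Eq. (10) and claim (b) from Step 1. So assume $H(z)\le t^{1+\gamma}$.

For (a) we have $\kappa_B<-\delta$. Choose $m>|\sigma|$. Equation (15) gives $\mathcal LH^{-m}\ge cH^{-m-1}-C1_{H\le R}$. Using Eqs. (16) and (24) with $s=1-\delta/2$, we obtain $\nu^B_{z,t}(H^{-m-1})\le Ct^{-\delta/4}$. Markov's inequality gives (a).

For (b), consider the probability that a step ends with $w>\rho$. It is $O(\rho^{-1/2})$ if the step starts from $H\le\rho^{1/2}$. By Eq. (20) it is $O(\rho^{-3\delta/8})$ if the step starts from a good state with $H>\rho^{1/2}$. Since $\Gamma(1)\le Ct$, Eq. (16) reduces (b) to

$$
\Gamma(\mathcal G^c,\ H>\rho^{1/2})\le Ct\rho^{-\delta'}\quad\text{for some }\delta'>0. \tag{26}
$$

If a proper subset of $B$ sorts $z$, then $z\in\mathcal G$ and $H(z)\ge t^b$. Otherwise $B\in\mathcal M$ and $H(z)\le1+t^{3/4}$. There are three cases.

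If $\kappa_B=0$, then $\Psi(z)\le Ct$. Equation (25) gives $\Gamma(H^{\delta/2};\mathcal G^c)\le Ct$.

If $-1\le\kappa_B<0$, then $\Psi(z)=0$. Equations (24) and (25), with $s=\sigma+\delta/4$, give the first bound below, and Eq. (17) gives the second:

$$
\Gamma(H^{\kappa_B+\delta/2};\mathcal G^c)\le Ct^{(1+\gamma)(\sigma+\delta/4)},\qquad
\Gamma(H^{-\kappa_B-\delta/2})\le Ct^{1+(1+\gamma)(-\kappa_B-\delta/2)}.
$$

The Cauchy–Schwarz inequality yields $\Gamma(\mathcal G^c)\le Ct^{1-\delta/16}$.

If $\kappa_B<-1$, let $m=\min(-\sigma,\delta)/2$. Equations (15) and (20) give $\mathcal L(1_{\mathcal G^c}+H^{-m})\le0$ on $\mathcal G\cap\{H>R\}$. By optional stopping, the walk ever leaves this set with probability at most $Ct^{-bm}$. Thus $\Gamma(\mathcal G^c)\le C\|T_n\|_2\,t^{-bm/2}\le Ct^{1-bm/2}$.

Since $\rho\le t$, Eq. (26) holds in all three cases. ∎

### B. The tail and the growth of moments

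Take $B=I$ and a fixed initial state, and choose $s>1+\kappa$ and $0<q<\kappa$. We truncate the function $F$ of Step 3 at a large energy $y$. Let $\vartheta$ be smooth and nondecreasing on $(0,\infty)$, equal to $u^s$ for $u\le2$ and constant for $u\ge3$. Put

$$
F_y=1_{\mathcal G}\big(y^s\vartheta(H/y)-R^s\big)_+ .
$$

Wherever $F_y=0$, we have $\mathcal LF_y\ge0$. For $H\le y$, the truncation changes $\mathcal LF$ by a quantity negligible in $y$. For good states with $H>y$, Eq. (20) and the bound $|L_I[y^s\vartheta(H/y)]|\le Cy^{s-1}$ give $\mathcal LF_y\ge-Cy^{s-1}$. With Eq. (23), it follows that

$$
\mathcal LF_y\ge c\,1_{H\le R'}-Cy^{s-1}1_{H>y}.
$$

Since $\Gamma(1)\ge t$, Eq. (18) lets us fix $R'$ so that $\Gamma(H\le R')\ge t/2$. Also $F_y\le Cy^{s-q}H^q$. Given $T_j<\tau$, the chance that step $j$ contains $\tau$ is at most its duration divided by $t$. Hence $\mathbb EH(Y_n)^q\le C\Gamma(H^q)/t\le C$. Equation (16) now gives

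$$
ct\le Cy^{s-1}\,\Gamma(H>y)+Cy^{s-q}. \tag{27}
$$

Whenever $y^{s-q}=o(t)$, Eqs. (16) and (27) imply

$$
\mathbb E\int_0^{T_n}1_{\{H(Z_u)>y/2\}}\,du\ \ge\ \tfrac12\Gamma(H>y)\ \ge\ c\,t\,y^{1-s}. \tag{28}
$$

Divide by $t$ and let $t\to\infty$ at fixed $y$. Since $\mathbb E(T_n-\tau)=o(t)$, we obtain $\pi(H>y/2)\ge cy^{1-s}$. Letting $s\downarrow1+\kappa$ completes part (ii).

For part (iii), fix a small $\eta>0$ and set $y=t^{1-\eta}$. Choose $s$ and $q$ with $(1-\eta)(s-q)<1$. By Eq. (17), the integral in Eq. (28) may be stopped at $t^{1+\eta}$ with negligible error. Thus

$$
\int_0^{t^{1+\eta}}\langle H(Z_u)^a\rangle\,du\ge c\,t^{1+(1-\eta)(a+1-s)}.
$$

Letting $\eta\downarrow0$ and $s\downarrow1+\kappa$ gives the lower bound in Eq. (7).

For part (iv), uniqueness of $A_*$ makes Eq. (21) valid for $B=I$. Equations (18) and (25) give $\Gamma(H^{\kappa+\delta/2};\mathcal G^c)\le Ct$. A step from $H\le y/2$ reaches $E>y$ with negligible probability. Split the other steps into those starting outside and inside $\mathcal G$, and apply Eq. (20) to the latter. For $0<a\le1/2$ this gives

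$$
\pi(E>y,\ w>y^a)\le Cy^{-\kappa-\delta/2}+Cy^{-q-a\delta}.
$$

Taking $q$ close to $\kappa$ and dividing by Eq. (6) proves Eq. (8), which then also holds for larger $a$. The main result is established.

## V. Implications for ion chains

### A. The divergence of the mean energy

Call a crystal *connected* if the nonzero off-diagonal entries of $K$ form a connected graph. Then $r(A)\ge|A|+1$ for every nonempty $A\ne I$, since equality with $|A|$ would make the span of those coordinates invariant under $K$. For $U>1$, each such set contributes more than $1$ in Eq. (5). The empty set contributes $N(U-1)$. The time-averaged mean energy of every connected crystal therefore behaves as

$$
\frac1t\int_0^t\langle E\rangle\,ds=
\begin{cases}
O(1), & U>1+1/N,\\[2pt]
t^{\,1-N(U-1)+o(1)}, & 1<U<1+1/N,\\[2pt]
\big[N(1-U)/2U+o(1)\big]\,t, & U<1 .
\end{cases} \tag{29}
$$

Coupling leaves the heating threshold at $U=1$. However weak it is, it narrows the range of depths with an infinite stationary energy by a factor $N$.

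### B. Transitions to partly cold states

If the frequencies are distinct and no mode has a node at an ion, then $\kappa=N(U-1)$ at all depths $U>1$. Symmetric chains can behave differently.

Three ions in a linear trap have the axial modes $(1,1,1)$, $(1,0,-1)$ and $(1,-2,1)$, with distinct frequencies (James, 1998). The proper closed sets are $\emptyset$ and $\{2\}$, so

$$
\kappa=\min\{3U-3,\ 2U-1\}. \tag{30}
$$

For $U>2$, large fluctuations lie in the stretch mode and the central ion stays cold.

In a uniform nearest-neighbor chain with fixed ends, the modes are $\sin(\pi jk/M)$ with $M=N+1$. Ion $j$ rests in mode $k$ exactly when $M$ divides $jk$. Each proper closed set thus consists of the multiples of a divisor $d>1$ of $M$. It leaves $M-M/d$ ions moving in $d-1$ modes.

The resulting value $U(M-M/d)-(d-1)$ is concave in $d$. Its minimum lies either at $d=M$ or at the smallest prime factor $d_0$ of $M$. Comparing the two gives

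$$
\kappa=\begin{cases}N(U-1), & 1<U\le d_0,\\[2pt] (d_0-1)\big(UM/d_0-1\big), & U\ge d_0.\end{cases} \tag{31}
$$

When $N+1$ is composite, the chain has a transition at a depth equal to its smallest prime factor. When $N+1$ is prime, the two expressions coincide.

## VI. Discussion and Summary

The table compares the crystal with the two previously known cases.

| System | Exponent of the probability that $E>y$ | Depth below which the mean energy diverges |
|---|---|---|
| One free atom (Lutz, 2003) | $(U-1)/2$ | $3$ |
| One trapped atom (Dechant et al., 2015) | $U-1$ | $2$ |
| Connected crystal of $N$ ions | Eq. (5) | $1+1/N$ |

Harmonic interactions do not restore exponential tails at any finite $N$. They change the exponent, and in deep lattices they can select which ions take part in a rare event. The exponent is a concave, piecewise linear function of the depth. The proof covers its corners, as well as resonant and degenerate spectra.

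Equations (6) and (7) determine exponents but not amplitudes or possible logarithmic factors. The exponent is also discontinuous in $K$: a weak coupling or a slightly displaced node should change the tail only beyond a large crossover energy, which we have not estimated. Finally, Eq. (1) assumes spatially averaged semiclassical cooling and harmonic forces. In an experiment the predictions concern energies above the capture scale of the friction and below the onset of anharmonicity.
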